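\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}

\title[Higher-rank truncations of circular ensembles]{Matrix models and eigenvalue laws for higher-rank truncations of the circular ensembles}
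\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the joint law of the eigenvalues of a matrix from the circular orthogonal or symplectic ensemble after any number $m$ of rows and columns has been removed. The case $m=1$ is due to Killip and Kozhan. The density is obtained by iterating their kernel $m$ times. For $CSE$ it is a polynomial, and for $COE$ with $m=2$ it is given by a determinant of hyperelliptic periods.

We also construct $n\times n$ Hessenberg models that realize the same formula for all $m$ when $\beta$ is a positive integer, and for $m>2(n-1)/\beta$ when $\beta>0$ is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Dyson's ensembles $COE(N)$, $CUE(N)$ and $CSE(N)$ of symmetric, general and self-dual unitary matrices, labelled by $\beta=1,2,4$. Take $N=n+m$ and delete $m$ rows and the corresponding columns (quaternionic ones for $CSE$). The remaining block has eigenvalues $z_1,\ldots,z_n$ in the unit disk $\D$; for $CSE$ each is double and is listed once. They model the resonances of a chaotic system with $m$ open channels \cite{FS}.

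For $CUE$ their law was found for all $m$ by \.Zyczkowski--Sommers \cite{ZS}. For the two ensembles with time-reversal symmetry, Killip--Kozhan \cite{KK} settled the case $m=1$, where the density is
\begin{equation}\label{KK}
\tfrac{\beta^n}{(2\pi)^n}\prod_{j,k=1}^n(1-z_j\bar z_k)^{\frac\beta2-1}\,|\Delta(z)|^2,\qquad \Delta(z)=\prod_{j<k}(z_k-z_j).
\end{equation}
They left $m\ge2$ as an open problem. Scaling limits of \eqref{KK} have since been obtained in \cite{LV,LLN}, and truncations of the orthogonal and symplectic groups are treated in \cite{KSZ,F16}. The closest recent work is that of Xiao--Chen--Ryu \cite{XCR}. They identified the eigenvalue densities of Gaussian complex symmetric and self-dual matrices, which arise in the limit $m\to\infty$, with scattering states of the Calogero model. They also suggested that a general-$\beta$ analogue should exist. To our knowledge, the law for finite $m\geq2$ has remained unknown.

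Throughout we write
\[
\theta=\beta/2,\qquad \gamma=m\theta,\qquad
X(t,s)=\prod_{j<k}\frac{(t_j-s_k)(s_j-t_k)}{(t_j-t_k)(s_j-s_k)} .
\]
Powers of $X$ are taken factor by factor, with the principal branch.

\begin{definition}
Independently for $j=1,\ldots,n$, let $0=u_j^0\le u_j^1\le\dots\le u_j^m=1$ have Dirichlet$(\theta,\ldots,\theta)$ increments. Given $z,w\in\C^n$, put $t_j^l=z_j+u_j^l(w_j-z_j)$ and
\[
\Psi(z,w)=\Psi_{n,m}(z,w)=\E\prod_{l=1}^m X(t^l,t^{l-1})^{\theta-1}.
\]
\end{definition}

\begin{theorem}\label{main}
Let $n,m\ge1$ and $\beta=1,2,4$. After $m$ rows and columns are removed from $COE(n+m)$, $CUE(n+m)$, $CSE(n+m)$, respectively, the eigenvalues have the density
\begin{equation}\label{law}
c_{n,m}\prod_{j=1}^n(1-|z_j|^2)^{\gamma-1}\,|\Delta(z)|^\beta\,\Psi_{n,m}(z,1/\bar z)
\end{equation}
on $\D^n$, where $1/\bar z=(1/\bar z_1,\ldots,1/\bar z_n)$ and
\[
c_{n,m}=\frac1{\pi^n}\prod_{j=1}^n\frac{\Gamma(1+\theta)\,\Gamma(1+\gamma+(j-1)\theta)}{\Gamma(\gamma)\,\Gamma(1+j\theta)}.
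\]
\end{theorem}

\begin{remarks}
1. The formula is defined when the $z_j$ are nonzero with distinct arguments, hence almost everywhere. It extends to a positive real analytic function of distinct $z_1,\ldots,z_n\in\D$.

2. For $m=1$ there is no averaging, and $X(1/\bar z,z)=\prod_{j<k}|1-z_j\bar z_k|^2/|z_j-z_k|^2$ gives \eqref{KK}. For $\beta=2$ we have $\Psi=1$ and recover \cite{ZS}.

3. In Section~\ref{sClosed} we evaluate $\Psi$ in closed form for $CSE$ with any $m$, and for $COE$ with $m=2$.
\end{remarks}

Killip and Kozhan realized \eqref{KK} by a matrix model for each $\beta>0$. Our second result extends this to higher rank. Put $\kappa(A,v)=\det[v,Av,\ldots,A^{n-1}v]$.

\begin{theorem}\label{model}
Let $\beta>0$. Suppose that for some $\eps\in\{0,1\}$,
\begin{equation}\label{range}
\mu:=\gamma-\eps\theta\in\{0,1,2,\ldots\}\cup(n-1,\infty).
\end{equation}
If $\mu$ is an integer, let $Y$ be an $n\times(n+\eps)$ corner of $CUE(n+\eps+\mu)$. Otherwise let $Y$ be a complex contraction of that size with density proportional to $\det(I-YY^\dagger)^{\mu-n}$. If $\eps=1$, write $Y=[A\ \,v]$. If $\eps=0$, let $A=Y$ and let $v$ be an independent standard complex Gaussian vector.

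Reweight the law of $(A,v)$ by $|\kappa(A,v)|^{\beta-2}$. Then the eigenvalues of $A$ have the density \eqref{law}.
\end{theorem}

\begin{remarks}
1. Condition \eqref{range} holds for all $n,m$ when $\beta$ is a positive integer: take $\eps\equiv m \pmod 2$. For every $\beta>0$ it holds when $m=1$ and when $m>2(n-1)/\beta$.

2. For a given non-integer $\beta$ and a given $n$, this can leave finitely many $m$ uncovered. We expect \eqref{law} to be a probability density for these too, but we have not proved it.
\end{remarks}

Letting $m\to\infty$ produces a $\beta$-ensemble of the kind suggested in \cite{XCR}.

\begin{corollary}\label{gauss}
Consider an $n\times n$ upper Hessenberg matrix with independent entries. Those on and above the diagonal are standard complex Gaussians, and the $(j+1,j)$ entry is the square root of a Gamma$(\theta(n-j))$ variable. For $\beta=1,2,4$ its eigenvalues are distributed as those of a complex symmetric, general, or self-dual matrix $A$ with density proportional to $e^{-\tr AA^\dagger}$. $($For $\beta=4$, $\tr$ is half the complex trace.$)$
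\end{corollary}

Several ingredients come from earlier work. The use of a Calogero equation for an eigenvalue density appears in \cite{XCR}. Integer powers of $\kappa$ are the ground states of Polychronakos's quantum Hall matrix model \cite{P,HV}, whose eigenvalue density was examined in \cite{KS}. The identity \eqref{radial} is the known realization of the Calogero operator by Hamiltonian reduction \cite{EFK,EG}. The case $\beta=2$ of Corollary~\ref{gauss} is the Hessenberg form of the Ginibre ensemble \cite{KV}. The recursions in Section~\ref{sClosed} are analogues of those of \cite{FV,BE} for Baker--Akhiezer functions and angular integrals.

Section~\ref{sPrelim} characterizes $\Psi$ by a differential equation. In Section~\ref{sModels} we prove Theorem~\ref{model}. In Section~\ref{sEig} we prove Theorem~\ref{main} by analytic continuation from a Hermitian problem, and deduce Corollary~\ref{gauss}. Section~\ref{sClosed} contains the closed forms.

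\section{Preliminaries}\label{sPrelim}

\subsection{The function $\Psi$}
Let $\Omega$ be the open set of $(z,w)$ for which, whatever the $u_j^l$, every factor of every $X(t^l,t^{l-1})$ lies in $\C\setminus(-\infty,0]$. On $\Omega$ the function $\Psi$ is holomorphic. It is invariant under $z\leftrightarrow w$ and under simultaneous permutations of $z$ and $w$.

The set $\Omega$ contains the \emph{diagonal}, by which we mean the points $(x,x)$ with distinct $x_j$. It also contains the real configurations
\begin{equation}\label{real}
z_1<w_1<z_2<\dots<z_n<w_n .
\end{equation}
Finally, it contains all $(z,w)$ such that $z_j,w_j$ lie on an open ray from $0$, with different rays for different $j$. Indeed, a factor of $X$ is the quotient of $\frac{a'-b}{a-b}$ by $\frac{a'-b'}{a-b'}$, with $a,a'$ on one ray and $b,b'$ on another. Rotate so that $a,a'>0$. The imaginary parts of both ratios then have the sign of $(a'-a)\imag b$, and both ratios are positive if this vanishes. So the quotient is not in $(-\infty,0]$.

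For $s_1<t_1<\dots<s_n<t_n$, Cauchy's determinant formula gives
\[
K(t,s):=\det\Bigl[\frac1{t_j-s_k}\Bigr]^{1-\theta}=\prod_j(t_j-s_j)^{\theta-1}X(t,s)^{\theta-1}.
\]
Hence on \eqref{real}, with $t^0=z$ and $t^m=w$,
\begin{equation}\label{chain}
\int\prod_{l=1}^mK(t^l,t^{l-1})\,dt^1\cdots dt^{m-1}=\frac{\Gamma(\theta)^{mn}}{\Gamma(\gamma)^n}\prod_j(w_j-z_j)^{\gamma-1}\Psi(z,w),
\end{equation}
where the integral is over $t_j^0<t_j^1<\dots<t_j^m$.

\subsection{The Calogero equation}
Put $x=(z+w)/2$ and $y=(w-z)/2$. Call a formal series $\sum_{a}g_a(x)y^a$, $a\in\mathbb Z_{\ge0}^n$, \emph{admissible} if $g_0=1$ and each $g_a$ is a homogeneous polynomial of degree $|a|$ in the variables $1/(x_j-x_k)$.

Each factor of $X(t,s)$ equals $1-\frac{(t_j-s_j)(t_k-s_k)}{(t_j-t_k)(s_j-s_k)}$, so the Taylor series of $\Psi$ in $y$ is admissible. For fixed $m$ its coefficients are rational in $\theta$ with no poles in $\theta>0$, since this is true of the Dirichlet moments. Let
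\[
\cH_z=\sum_j\partial_{z_j}^2-2\theta(\theta-1)\sum_{j<k}(z_j-z_k)^{-2}.
\]

\begin{lemma}\label{unique}
$($a$)$ For all $\theta>0$, the function $S=\Psi$ satisfies
\begin{equation}\label{pde}
(\cH_w-\cH_z)\Bigl[\prod_j y_j^{\gamma-1}\,S\Bigr]=0 .
\end{equation}
$($b$)$ For any $\theta$ and any $\gamma>1$, equation \eqref{pde} has at most one admissible solution.
\end{lemma}

\begin{proof}
(a) Give the points $t_j$ charge $e=1$ and the points $s_j$ charge $e=-1$, and call all these points $p_a$. Then $K=\prod_{a<b}|p_a-p_b|^{(1-\theta)e_ae_b}$. In $K^{-1}\sum e_a\partial_a^2K$ the three-point terms cancel, leaving $\theta(\theta-1)\sum_{a<b}(e_a+e_b)(p_a-p_b)^{-2}$. This is the well-known identity $\cH_tK=\cH_sK$.

If $\theta>3$, then $K$ extended by zero across the faces $t_j=s_j$ is $C^2$. Integration by parts in \eqref{chain} therefore carries $\cH_w$ through the chain to $\cH_z$. Analyticity in $\theta$ gives \eqref{pde} for all $\theta>0$.

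(b) We have $\cH_w-\cH_z=\sum\partial_{x_j}\partial_{y_j}+V$, where $V$ is a power series in $y$. Suppose two solutions differ, and let $\sum_{|a|=d}g_ay^a$, $d\ge1$, be the lowest-order part of the difference. After multiplication by $\prod y_j^{\gamma-1}$ it is annihilated by $\sum\partial_{x_j}\partial_{y_j}$. Equivalently,
\[
\sum_j\eta_j\partial_{x_j}Q=0,\qquad\text{where } Q(x,\eta)=\sum_{|a|=d}g_a(x)\prod_j\Gamma(\gamma+a_j)\eta_j^{-a_j}.
\]
So $Q(x+\tau\eta,\eta)$ does not depend on $\tau$. If the $\eta_j$ are distinct and nonzero, it tends to $0$ as $\tau\to\infty$. Hence $Q=0$, a contradiction.
\end{proof}

\section{Matrix Models for Truncations}\label{sModels}

In this section we assume \eqref{range}.

\subsection{Hessenberg form}
Apply Gram--Schmidt to $v,Av,A^2v,\ldots$ to obtain a basis $f_1,\ldots,f_n$, in which $A$ is upper Hessenberg. Let $s_n=|v|$, and let $s_{n-j}$ be the $(j+1,j)$ entry of $A$ in this basis. Then $|\kappa|=\prod_i s_i^{\,i}$.

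\begin{lemma}\label{hess}
Before reweighting, the $s_i^2$ are independent and Beta$(i,\mu+1)$ distributed, except that $s_n^2$ is Gamma$(n)$ when $\eps=0$. Consequently
\begin{equation}\label{mass}
\E|\kappa|^{\beta-2}=\prod_{i=1}^n\frac{\Gamma(i\theta)\,\Gamma(\mu+\eps+i)}{\Gamma(i)\,\Gamma(1+\gamma+(i-1)\theta)} .
\end{equation}
\end{lemma}

\begin{proof}
By unitary invariance we may reveal $v,Af_1,Af_2,\ldots$ one at a time. Let $\mu$ be an integer. Given the past, the column of the ambient unitary matrix that extends $Af_j$ is uniform on the sphere of a space of dimension $n-j+\mu+1$. This space contains the orthogonal complement of $f_1,\ldots,f_j$ in $\C^n$, which has dimension $n-j$. That gives the Beta law, and $v$ is handled in the same way when $\eps=1$.

For other $\mu$, write $Y=[q,\ (I-qq^\dagger)^{1/2}Y']$, where $Y$ has $p$ columns. Then $q$ and $Y'$ are independent, with densities proportional to $(1-|q|^2)^{\mu-n+p-1}$ and $\det(I-Y'Y'^\dagger)^{\mu-n}$. The factor $(I-qq^\dagger)^{1/2}$ does not change components orthogonal to $q$. Iterating gives the same Beta laws.

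Formula \eqref{mass} is the product of the resulting moments.
\end{proof}

Reweighting thus replaces the parameter $i$ by $i\theta$ in the law of $s_i^2$. For $m=\eps=1$ this is the law of $1-|\alpha_{i-1}|^2$ for the Verblunsky coefficients of the model in \cite{KK}.

\subsection{The eigenvalue density}
For $\mu$ as in \eqref{range}, let $R_\mu$ be the Riesz measure on positive semidefinite complex $n\times n$ matrices \cite[Ch.~VII]{FK}. It is the positive measure with Laplace transform $(\det\Lambda)^{-\mu}$. For integer $\mu$ it is the image of $\pi^{-n\mu}dB$ under $B\mapsto BB^\dagger$, $B\in\C^{n\times\mu}$. For $\mu>n-1$ it has density $(\det W)^{\mu-n}/\bigl(\pi^{n(n-1)/2}\prod_{i=1}^n\Gamma(\mu-n+i)\bigr)$.

Let $W$ have the Wishart law $e^{-\tr W}R_\mu(dW)$. Independently, let $\xi_1,\ldots,\xi_n\in\C$ be independent and rotation invariant, with $|\xi_j|^2\sim$ Gamma$(\theta)$. Let $U$ be the matrix $\tilde U=\eps\xi\xi^\dagger+W$ rescaled to have unit diagonal. By scaling, the diagonal entries of $\tilde U$ are independent Gamma$(\gamma)$ variables, independent of $U$. For $P>0$ define
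\[
f(P)=\begin{cases}(\det P)^{-\gamma},&\eps=1,\\[2pt]
(\det P)^{-\gamma-\theta}(\pi\Gamma(\theta))^{-n}\int_{\C^n}\prod_j|\xi_j|^{\beta-2}e^{-\xi^\dagger P^{-1}\xi}\,d\xi,&\eps=0.\end{cases}
\]
For $C>0$ with unit diagonal put
\[
\Phi(C)=\det C\cdot\E f(C\circ U),
\]
where $\circ$ is the entrywise product. By Schur's product theorem, $C\circ U\ge\lambda_{\min}(C)I$. So $\Phi$ is positive and real analytic, and $\Phi(I)=1$.

\begin{proposition}\label{pick}
In the reweighted model the eigenvalues have density
\begin{equation}\label{picklaw}
c_{n,m}\prod_j(1-|z_j|^2)^{\gamma-1}|\Delta(z)|^\beta\,\Phi(C(z)),\qquad
C(z)_{jk}=\frac{\sqrt{(1-|z_j|^2)(1-|z_k|^2)}}{1-z_j\bar z_k}.
\end{equation}
\end{proposition}

\begin{proof}
Call a constant trivial if it depends only on $n$ and $\eps$. Since $R_{n+\eps}*R_\mu=R_{n+\eps+\mu}$, the law of $Y$ is a trivial constant times
\[
\prod_{i=1}^n\Gamma(\mu+\eps+i)\int\delta(I-YY^\dagger-W')\,R_\mu(dW')\,dY .
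\]
Almost surely $A=L^{-1}ZL$, where $Z=\diag(z)$ has distinct entries in $\D$. In these variables $dA$ is a trivial constant times $|\Delta(z)|^4|\det L|^{-2n}\,dz\,dL$, with $L$ taken modulo scaling of its rows. Put
\[
P=LL^\dagger,\qquad \xi=Lv,\qquad W=LW'L^\dagger,\qquad U=\eps\xi\xi^\dagger+W.
\]
Then $|v|^2=\xi^\dagger P^{-1}\xi$, and
\begin{gather*}
dv=\frac{d\xi}{\det P},\qquad R_\mu(dW')=\frac{R_\mu(dW)}{(\det P)^\mu},\qquad |\kappa|^2=\frac{|\Delta(z)|^2\prod|\xi_j|^2}{\det P},\\
\delta(I-YY^\dagger-W')=(\det P)^n\,\delta(P-ZP\bar Z-U).
\end{gather*}
The image of $dL$ is a trivial constant times $dP$. Integration over $P$ sets $P_{jk}=U_{jk}/(1-z_j\bar z_k)$ and contributes the Jacobian
\[
\prod_{j,k}(1-z_j\bar z_k)^{-1}=|\Delta(z)|^{-2}\det[(1-z_j\bar z_k)^{-1}].
\]
We are left with
\[
|\Delta(z)|^\beta\det\Bigl[\frac1{1-z_j\bar z_k}\Bigr](\det P)^{-\mu-\theta}\prod_j|\xi_j|^{\beta-2}\,e^{-(1-\eps)\xi^\dagger P^{-1}\xi}\,d\xi\,R_\mu(dW)\,dz .
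\]
Fix the row scaling by $U_{jj}=1$ and integrate over $\xi$ and $W$. The result is \eqref{picklaw}, with $c_{n,m}$ replaced by a trivial constant times
\[
\frac{\Gamma(\theta)^n\prod_i\Gamma(\mu+\eps+i)}{\Gamma(\gamma)^n\,\E|\kappa|^{\beta-2}}.
\]
The trivial constant is fixed by the case $\beta=2$, $m=1$, where the density is $\pi^{-n}|\Delta|^2$. Inserting \eqref{mass} gives $c_{n,m}$.
\end{proof}

\subsection{Identification with $\Psi$}
The function $\Phi$ is invariant under conjugation by diagonal unitary matrices. So every monomial in its Taylor series at $I$, in the entries $C_{jk}$ with $j\ne k$, is a product of cycles $C_{j_1j_2}C_{j_2j_3}\cdots C_{j_rj_1}$. Near the diagonal, use this series to define
\[
S(z,w)=\Phi(\hat C),\qquad \hat C_{jk}=\frac{w_j-z_j}{w_k-z_j}.
\]
This is an admissible series. The cycles of $\hat C$ are invariant when one M\"obius map is applied to all $z_j$ and $w_j$. For $w=1/\bar z$ they equal the cycles of $C(z)$.

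\begin{proposition}\label{ident}
Near the diagonal, $S=\Psi$. In particular $\Psi$ is M\"obius invariant there.
\end{proposition}

\begin{proof}
If $m=\eps=1$, then $U$ has rank one, and $S=(\det\hat C)^{1-\theta}=X(w,z)^{\theta-1}$. Otherwise fix $m$ and $\eps$. The Taylor coefficients of $f$ at $I$ are polynomials in $\theta$. The expectation of a product of cycles of $U$ is the corresponding moment of $\tilde U$, a polynomial in $\theta$, divided by a product of Pochhammer symbols $(\gamma)_a$. So the coefficients of $S$, like those of $\Psi$, are rational in $\theta$ without poles in $\theta>0$. It therefore suffices to treat large integers $\theta$. By Lemma~\ref{unique}, we need only show that $S$ satisfies \eqref{pde} for these.

Write a complex matrix as $A=H+iG$ with $H,G$ Hermitian. On the set $G>\eps vv^\dagger$ consider
\[
d\sigma=\det(G-\eps vv^\dagger)^{\mu-n}e^{-(1-\eps)|v|^2}\,dH\,dG\,dv .
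\]
Repeat the proof of Proposition~\ref{pick}, with $G$ in place of $I-AA^\dagger$ and $(z_j-\bar z_k)/2i$ in place of $1-z_j\bar z_k$. It shows that under $|\kappa|^{\beta-2}d\sigma$ the eigenvalues have a density proportional to $|\Delta|^\beta\rho$ in the upper half-plane. Here $\rho$ is real analytic, and $\rho=\prod(\imag z_j)^{\gamma-1}S(z,\bar z)$ near real configurations with distinct entries.

Let $\cL=\sum_{a,b}\partial^2/\partial A_{ab}\partial A_{ba}$ and $d=\theta-1$. For a smooth symmetric function $F$ of the distinct eigenvalues,
\begin{equation}\label{radial}
\cL(\kappa^{d}F)=\kappa^{d}\,\Delta^{-\theta}\cH_z(\Delta^\theta F).
\end{equation}
To check this we may take $A=\diag(z)$, so that $\kappa=\Delta\prod v_j$. Put $z_{jk}=z_j-z_k$. The derivatives in the diagonal entries contribute $\kappa^d$ times
\[
\sum_j\partial_j^2F+\sum_{j<k}\Bigl[2d\,\frac{(\partial_j-\partial_k)F}{z_{jk}}+2d(d-1)\frac F{z_{jk}^2}\Bigr].
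\]
Now insert entries $a,b$ at the positions $(j,k),(k,j)$. To leading order this moves $z_j,z_k$ by $\pm ab/z_{jk}$. It multiplies $\kappa$ by
\[
\Bigl(1+\frac{av_k/v_j-bv_j/v_k}{z_{jk}}\Bigr)\prod_{i\ne j,k}\Bigl(1-\frac{ab}{z_{ij}z_{ik}}\Bigr).
\]
The terms $1/(z_{ij}z_{ik})$ cancel when summed over all pairs. So the off-diagonal derivatives contribute $\kappa^d$ times
\[
\sum_{j<k}\Bigl[2\,\frac{(\partial_j-\partial_k)F}{z_{jk}}-2d(d-1)\frac F{z_{jk}^2}\Bigr].
\]
The total is $\kappa^d$ times $\sum\partial_j^2F+2\theta\sum_{j<k}(\partial_j-\partial_k)F/z_{jk}$, which is \eqref{radial}.

Let $F$ have compact support among distinct configurations in the upper half-plane. Its support is then bounded in $(H,G)$ with $G\geq0$, because
\begin{equation}\label{proper}
\tr G=\sum\imag z_j,\qquad \tr H^2=\real\sum z_j^2+\tr G^2 .
\end{equation}
In orthonormal Hermitian coordinates, $\cL-\bar\cL=-i\sum_\alpha\partial_{H_\alpha}\partial_{G_\alpha}$. The density of $\sigma$ does not depend on $H$, so $\int(\cL-\bar\cL)(|\kappa|^{2d}F)\,d\sigma=0$. By \eqref{radial} and integration by parts, $(\cH_z-\cH_{\bar z})\rho=0$. Expanding in $\imag z$ gives \eqref{pde} for $S$.
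\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
By Proposition~\ref{ident}, \eqref{picklaw} agrees with \eqref{law} near every point of the unit torus with distinct coordinates. Both are real analytic on the set where the $z_j\in\D$ are nonzero with distinct arguments. Moving the $z_j$ radially shows that each component of this set reaches such a point. So the two expressions agree on the whole set.
\end{proof}

\section{Eigenvalue Distribution of the Truncations}\label{sEig}

Now let $\beta=1,2,4$. Let $\F$ be the reals, the complex numbers or the real quaternions, respectively, and let $\cJ$ be the space of $n\times n$ Hermitian matrices over $\F$. For $\beta=4$ we use the representation by complex $2n\times2n$ matrices. Elements of $\cJ+i\cJ$ then have double eigenvalues, and in $\det$ and $\tr$ each is counted once. Put $\nu=\gamma+(n-1)\theta+1$.

\begin{lemma}\label{cayley}
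The truncation is distributed as $(A-i)(A+i)^{-1}$, where $A=H+ibb^\dagger$ and $(H,b)\in\cJ\times\F^{n\times m}$ has density proportional to $|\det(A+i)|^{-2\nu}$.
\end{lemma}

\begin{proof}
A matrix from Dyson's ensemble of size $n+m$ is distributed as $I-2i(M+i)^{-1}$, where $M$ is Hermitian over $\F$ with density proportional to $|\det(M+i)|^{-2\nu}$; see \cite[\S2.5]{F10}. Write
\[
M=\begin{bmatrix}H_0&b_0\\b_0^\dagger&D\end{bmatrix},\qquad b=b_0(I+D^2)^{-1/2},\qquad H=H_0-bDb^\dagger .
\]
The Schur complement of $D+i$ in $M+i$ is $A+i$. Hence the upper left block of $(M+i)^{-1}$ is $(A+i)^{-1}$, and $\det(M+i)=\det(D+i)\det(A+i)$. The Jacobian of $(H_0,b_0)\mapsto(H,b)$ depends only on $D$, which can therefore be integrated out.
\end{proof}

The weight in Lemma~\ref{cayley} depends only on the spectrum of $A$. So it remains to find the image of Lebesgue measure $dH\,db$.

\begin{lemma}\label{analytic}
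The image of $dH\,db$ under $(H,b)\mapsto\operatorname{spec}A$ is carried by the configurations of distinct points in the open upper half-plane. It has a real analytic density $\rho_+$ there.
\end{lemma}

\begin{proof}
Multiple or real eigenvalues occur only on a proper algebraic subset. Over the remaining configurations the map is proper, by \eqref{proper} with $G=bb^\dagger$. We claim that it is a submersion.

Let $E_j\in\cJ+i\cJ$ be the spectral projections of $A$, so that $\delta z_j=\tr(E_j\,\delta A)$. Suppose that $\real\sum a_j\delta z_j=0$ for all $\delta H$ and $\delta b$. Write $\sum a_jE_j=B_1+iB_2$ with $B_1,B_2\in\cJ$. Varying $H$ gives $B_1=0$, and then varying $b$ gives $b^\dagger B_2=0$. If $a_j\neq0$, it follows that $b^\dagger E_j=0$. An eigenvector of $A$ for $z_j$ is then an eigenvector of $H$, so $z_j$ is real. This is impossible, and the claim follows.

A proper analytic submersion is locally an analytic product with compact fibre: use the flows of the horizontal lifts of the coordinate fields. Integration over the fibre gives an analytic density.
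\end{proof}

\begin{lemma}\label{boundary}
Let $x^0_1<\dots<x_n^0$. For $x$ near $x^0$ and small $y_j>0$,
\[
\rho_+(x+iy)\propto|\Delta(x+iy)|^\beta\prod_jy_j^{\gamma-1}\,\Psi(x+iy,x-iy).
\]
\end{lemma}

\begin{proof}
We compare $H+ibb^\dagger$ with the Hermitian pair $H\pm bb^\dagger$. Since $db$ is unitarily invariant, we may take $H=\diag(h)$, with $h_1<\dots<h_n$ and measure $\Delta(h)^\beta dh$. Write the rows of $b$ as $\sqrt{r_j}\,\omega_j$, with $\omega_j$ unit vectors. Then $db\propto\prod r_j^{\gamma-1}\,dr\,d\omega$.

For complex $(h,r)$ near $(x^0,0)$, let $\zeta_j(h,r)$ be the eigenvalue of
\[
\diag(h)+\diag(r)\,[\omega_j\omega_k^\dagger]_{j,k}
\]
near $h_j$ (the mean of the two such eigenvalues if $\beta=4$). The spectrum of $H+s\,bb^\dagger$ is $\zeta(h,sr)$. The function $\zeta$ is holomorphic, and real for real arguments. Moreover $\zeta_j=h_j+r_j(1+O(r))$, because $\zeta_j=h_j$ when $r_j=0$. Therefore the map
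\[
(h,r)\mapsto(x,y),\qquad x\pm y=\zeta(h,\pm r),
\]
has a holomorphic inverse near $(x^0,0)$, uniformly in $\omega$, and $r_j/y_j=1+O(y)$ is holomorphic. So the function
\[
g(x,y)=\int\Delta(h)^\beta\prod_j(r_j/y_j)^{\gamma-1}\det\frac{\partial(h,r)}{\partial(x,y)}\,d\omega
\]
is holomorphic near $(x^0,0)$.

In both problems $\tr bb^\dagger=\sum y_j$. So small $y$ forces $r$ to be small and $h$ to be near $x$. Changing variables, we find that the spectra $x\pm y$ of $H\pm bb^\dagger$ have joint density proportional to $\prod y_j^{\gamma-1}g(x,y)$. For real $h,r$, the same map sends $(h,ir)$ to $(x,iy)$, where $x+iy$ is the spectrum of $H+ibb^\dagger$. Hence
\begin{equation}\label{rotate}
\rho_+(x+iy)\propto\prod_j y_j^{\gamma-1}g(x,iy).
\end{equation}

We compute $g$ from the Hermitian problem. For fixed $b$, the matrix $T_0=H-bb^\dagger$ is again Lebesgue distributed. With $b_1,\ldots,b_m$ the columns of $b$, put $T_l=T_{l-1}+2b_lb_l^\dagger$, so that $T_m=H+bb^\dagger$. Each step is the classical Dixon--Anderson transition (cf.\ \cite[Ch.~4]{F10}), which we recall.

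Let $s$ be the spectrum of $T_{l-1}$, and let $p_j/2$ be the squared moduli of the components of $b_l$ in its eigenbasis. The $p_j$ have density proportional to $\prod p_j^{\theta-1}$. The spectrum $t$ of $T_l$ solves $\sum_j p_j/(t_k-s_j)=1$. This is a bijection onto the region $s_1<t_1<\dots<s_n<t_n$, with inverse
\[
p_j=\frac{\prod_k(t_k-s_j)}{\prod_{k\ne j}(s_k-s_j)}.
\]
With $\delta=\det[1/(t_j-s_k)]$ we have $|\det\partial p/\partial t|=\delta\prod p_j$ and $\prod p_j=\Delta(t)/(\delta\,\Delta(s))$. So $t$ has density proportional to $(\Delta(t)/\Delta(s))^\theta K(t,s)$.

Compose $m$ steps, starting from $\Delta(z)^\beta dz$ with $z=x-y$, and put $w=x+y$. For small $y$ we are in the region \eqref{real}, so \eqref{chain} gives
\[
g(x,y)\propto\bigl(\Delta(x-y)\Delta(x+y)\bigr)^\theta\,\Psi(x-y,x+y).
\]
Both sides are holomorphic near $(x^0,0)$. We may therefore replace $y$ by $iy$ and use \eqref{rotate}.
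\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda_j$ be the eigenvalues of $A$, and $z_j=(\lambda_j-i)/(\lambda_j+i)$ those of the truncation. This M\"obius map sends $\bar\lambda_j$ to $1/\bar z_j$, and
\[
|\Delta(\lambda)|^\beta\prod_j\frac{(\imag\lambda_j)^{\gamma-1}}{|\lambda_j+i|^{2\nu}}\,d^2\lambda_j\ \propto\ |\Delta(z)|^\beta\prod_j(1-|z_j|^2)^{\gamma-1}d^2z_j .
\]
Condition \eqref{range} holds because $\beta$ is an integer. By Lemmas~\ref{cayley} and \ref{boundary} and Proposition~\ref{ident}, the density of $z$ is a constant multiple of \eqref{picklaw} on a nonempty open set. Both functions are real analytic on the connected set of distinct $n$-tuples in $\D^n$, the first by Lemma~\ref{analytic}. Both have total mass one, so they coincide. By Theorem~\ref{model} they equal \eqref{law}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gauss}]
For large $m$ the truncation $A$ of Dyson's ensemble has density proportional to $\det(I-AA^\dagger)^{\gamma-(n-1)\theta-1}$; see \cite{F06}. Multiplied by $\sqrt\gamma$, it converges in law to the Gaussian matrix in the statement.

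In Theorem~\ref{model} take $\eps=0$. Then $\sqrt\gamma\,Y$ converges to a Ginibre matrix, with pointwise convergence of densities. By \eqref{mass}, the rescaled normalizing constants converge to $\prod\Gamma(i\theta)/\Gamma(i)$, which is their Ginibre value. By Scheff\'e's lemma the reweighted laws converge too.

The Hessenberg form of a Ginibre matrix is the case $\theta=1$ of the stated model. Reweighting by $\prod s_i^{\,i(\beta-2)}$ turns Gamma$(i)$ into Gamma$(i\theta)$. Now apply Theorems~\ref{main} and \ref{model}.
\end{proof}

\section{Closed Forms}\label{sClosed}

\subsection{A recursion in $n$}
Let $z',w'$ denote $z,w$ without their last coordinates.

\begin{proposition}\label{rec}
Let $\beta$ be a positive integer and $n,m\ge2$. For $j<n$ put $t_j=z_j+u_j(w_j-z_j)$, with independent $u_j\sim$ Beta$(\theta,\gamma-\theta)$. Near the diagonal, and at the points $(z,1/\bar z)$ of Theorem~\ref{main},
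\begin{multline}\label{recursion}
\Psi_{n,m}(z,w)=\E\biggl[X(t,z')^{\theta-1}\,\Psi_{n-1,m-1}(t,w')\\
\times\prod_{j<n}\Bigl(\frac{t_j-z_n}{z_j-z_n}\Bigr)^{\theta-1}\Bigl(\frac{t_j-w_n}{z_j-w_n}\Bigr)^{1-\theta-\gamma}\Bigl(\frac{w_j-w_n}{z_j-w_n}\Bigr)^{\theta}\biggr].
\end{multline}
\end{proposition}

\begin{proof}
By analytic continuation it suffices to work on \eqref{real}. Let $w_n\to+\infty$. The factors of $X(t^l,t^{l-1})$ indexed by $(j,n)$ stay bounded above and away from $0$. They tend to $1$ if $l\ge2$, and to $(t_j^1-z_n)/(z_j-z_n)$ if $l=1$. Given $t=t^1$, the remaining increments are rescaled Dirichlet vectors with $m-1$ parts. This proves \eqref{recursion} for $w_n=\infty$, where the last two factors equal $1$.

For finite $w_n$, apply the map $x\mapsto1/(p-x)$ with $p\downarrow w_n$. This is allowed by Proposition~\ref{ident} and analytic continuation. Change the integration variables by the same map. The Beta density of $t_j$ acquires the factor $(w_n-t_j)^{-\gamma}(w_n-z_j)^{\gamma-\theta}(w_n-w_j)^\theta$. The ratio $(t_j-z_n)/(z_j-z_n)$ acquires the factor $(w_n-z_j)/(w_n-t_j)$. The other terms are invariant, and \eqref{recursion} follows.
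\end{proof}

Iterating \eqref{recursion} expresses $\Psi$ as an integral of dimension at most $n(n-1)/2$, however large $m$ is.

\subsection{The orthogonal ensemble with two channels}

\begin{theorem}
Let $Q(t)=\prod_{l=1}^n(t-z_l)(1-\bar z_lt)$. The eigenvalues of $COE(n+2)$ with two rows and columns removed have density
\[
\frac{c_{n,2}}{\pi^{n-1}}\,|\Delta(z)|^2\,\Biggl|\det\biggl[\int_{z_j}^{1/\bar z_j}\frac{t^{k-1}\,dt}{\sqrt{Q(t)}}\biggr]_{j,k=1}^{n-1}\Biggr| ,
\]
where the integrals are along radial segments.
\end{theorem}

\begin{proof}
Take $\theta=\frac12$ and $\gamma=1$ in \eqref{recursion}. Then $\Psi_{n-1,1}(t,w')=X(w',t)^{-1/2}$, and the $u_j$ have the arcsine law. Up to a unimodular constant, the right side is
\[
\frac{|\Delta(z)\Delta(w)|^{1/2}}{\pi^{n-1}}\int\Delta(t)\prod_{j<n}\frac{dt_j}{\sqrt{\prod_{l=1}^n(t_j-z_l)(t_j-w_l)}} .
\]
Write $\Delta(t)=\det[t_j^{k-1}]$ and integrate row by row. Put $w=1/\bar z$ and use $|\Delta(w)|=|\Delta(z)|\prod|z_l|^{1-n}$. The powers of $|z_l|$ cancel. Since $\Psi>0$, we may take absolute values.
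\end{proof}

\subsection{The symplectic ensemble}
For $\gamma>0$ define rational functions by $S_1^\gamma=1$ and
\begin{multline}\label{finite}
S_n^\gamma(z,w)=\prod_{j<n}\frac{z_j-w_n}{w_j-w_n}\ \prod_{j<n}\Bigl(1-\frac{w_j-z_j}{\gamma}\,\partial_{t_j}\Bigr)\\
\biggl[\frac{S_{n-1}^{\gamma+1}(t,w')}{X(t,z')^{2}}\prod_{j<n}\Bigl(\frac{t_j-z_n}{z_j-z_n}\Bigr)^{-2}\Bigl(\frac{t_j-w_n}{z_j-w_n}\Bigr)^{2-\gamma}\biggr]_{t=z'} .
\end{multline}

\begin{theorem}
For $\beta=4$ and all $n,m$, we have $\Psi_{n,m}=S_n^{2m}$. The density \eqref{law} is $\prod(1-|z_j|^2)^{2m-1}|\Delta(z)|^2$ times a polynomial in $z,\bar z$ of degree at most $n-1$ in each variable.
\end{theorem}

\begin{proof}
Read \eqref{recursion} as a recursion for formal series in $y$, with independent parameters $\theta$ and $\gamma$. Here $\E u_j^a=(\theta)_a/(\gamma)_a$, and $\gamma$ decreases by $\theta$ at each step. This defines an admissible series whose coefficients are rational in $(\theta,\gamma)$. Their denominators are products of factors $(\gamma-i\theta)_a$ with $0\le i\le n-2$.

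For positive integer $\theta$ and $\gamma=m\theta$ with $m\ge n$, the series is $\Psi_{n,m}$ and so satisfies \eqref{pde}. These parameter values are Zariski dense. Hence \eqref{pde} holds whenever the denominators do not vanish.

Set $\theta=-1$ and $\gamma=2m$. The moments of $u_j$ become $1,-1/\gamma,0,0,\ldots$, and the recursion becomes \eqref{finite}. Equation \eqref{pde} is the same for $\theta=-1$ as for $\theta=2$. So $S_n^{2m}=\Psi_{n,m}$ by Lemma~\ref{unique}.

In \eqref{finite} each $t_j$ is differentiated at most once, so the prefactor cancels any pole at $z_j=w_n$. By induction, $\Delta(w)S_n^\gamma$ is a polynomial in $w$ whose coefficients have poles only at $z_j=z_k$. Also $S_n^\gamma$ stays bounded as $w_n\to\infty$. By the symmetries of $\Psi$, the function $\Delta(z)\Delta(w)\Psi$ is therefore a polynomial of degree at most $n-1$ in each variable. Now put $w=1/\bar z$.
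\end{proof}

\begin{remark}
Let $q_{jk}=(1-|z_j|^2)(1-|z_k|^2)/|z_j-z_k|^2$, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $q_{12},q_{13},q_{23}$. At $w=1/\bar z$, \eqref{finite} gives
\[
\Psi_{2,m}=1+\frac{q_{12}}m,\qquad \Psi_{3,m}=1+\frac{e_1}m+\frac{e_2}{m^2}+\frac{3e_3}{m^2(2m+1)} .
\]
For $m=1$ the latter is $\prod(1+q_{jk})$, in agreement with \eqref{KK}. As $m\to\infty$ with $z$ of order $m^{-1/2}$, it reproduces the three-eigenvalue formula of \cite{XCR}.
\end{remark}

\end{document}
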